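# Nevanlinna's half-plane problem for entire functions, and its exact growth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an entire function that omits 0 and 1 in a closed half-plane and is not of bounded type there. This settles the remaining case of a question going back to Nevanlinna (1925). We show that Ostrovskii's growth condition (1961), which rules out such functions, is best possible. More generally, we find the exact growth threshold for every closed set of at least three omitted values. The construction also shows that every holomorphic function in a half-plane becomes entire after composition with a conformal map onto a slightly smaller domain.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane, $\mathbb D$ the unit disc, $\mathbb T$ the unit circle, and $B(a,r)$ the open disc with centre $a$ and radius $r$. A meromorphic function is of *bounded type* in a domain if it is a quotient of two bounded holomorphic functions there. We write $M(r,f)$ for the maximum modulus, and use the Nevanlinna characteristic in its Ahlfors–Shimizu form:
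$$T(r,f)=\int\log^+\frac r{|z|}\,d\mu_f(z),\qquad d\mu_f=\frac1\pi\,\frac{|f'|^2}{(1+|f|^2)^2}\,dA .$$

### Known results

Suppose that $F$ is meromorphic in $\mathbb C$ and omits three values in $\mathbb H$. Must $F$ be of bounded type in $\mathbb H$?

Nevanlinna [N1] proved this for $F$ of finite order. The best positive result is due to Ostrovskii [O], [GO, Ch. VI], who proved it under the condition
$$\int_1^\infty\frac{\log^+T(r,F)}{r^2}\,dr<\infty. \tag{1}$$
Gol'dberg [G] showed that the underlying estimate of the logarithmic derivative fails without a growth assumption. If the omitted set has positive logarithmic capacity, no growth assumption is needed [N2, Ch. VI–VII].

Eremenko, Kulikov and Sodin [EKS] found a sharp criterion for functions that omit three values in a neighbourhood of $\overline{\mathbb H}$. He and Zhang [HZ] and Tang et al. [T] then constructed meromorphic counterexamples to the question by reflecting the modular function across Farey arcs. Eremenko [Er] parametrized the class of functions that arise in this way.

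These papers give no upper bound for the growth of the counterexamples. Their method cannot give an entire function, because an entire function with only real zeros and 1-points has order at most one (Edrei [Ed]). The case of entire functions is stated as open in [EKS, §4].

### New results

**Theorem 1.** *Let $\omega:[1,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(r)/\log r\to\infty$ and $\int_1^\infty\omega(r)r^{-2}dr=\infty$. There is an entire function $F$ that omits $0$ and $1$ in $\overline{\mathbb H}$, is not of bounded type in $\mathbb H$, and satisfies*
$$\log\log M(r,F)\le\omega(r)\quad\text{for all large }r.$$

For example, one can have $\log\log M(r,F)\le r/\log r$. The sharpness of (1) is new even for meromorphic functions.

Theorem 1 is a special case of a two-sided estimate for arbitrary omitted sets. Put $w_r(z)=2(|z|^{-2}-r^{-2})\operatorname{Im}z$ for $z\in\mathbb H$ with $1<|z|<r$, and $w_r=0$ elsewhere. Nevanlinna's counting function and characteristic for the half-plane are
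$$N_{\mathbb H}(r,a,F)=\sum_{F(z)=a}w_r(z),\qquad S(r,F)=\int w_r\,d\mu_F .$$
We use two classical facts about a nonconstant $F$ meromorphic in $\mathbb C$ ([N1], [GO, Ch. I, §5], [EKS, §2.1]). First, $N_{\mathbb H}(r,a,F)\le S(r,F)+O(1)$. Second, $S(r,F)$ is bounded if and only if $F$ is of bounded type in $\mathbb H$.

Let $E\subset\widehat{\mathbb C}$ be a closed set of capacity zero with at least three points. After a rotation of the sphere we may assume that $\infty\in E$. Let $g:\mathbb D\to\widehat{\mathbb C}\setminus E$ be a universal covering, and define
$$\Phi_E(t)=T(\tanh(t/2),g),\qquad t\ge0 .$$
This function is increasing. It is unbounded because $E$ has capacity zero [N2, Ch. VII].

**Theorem 2.** (a) *If $F$ is meromorphic in $\mathbb C$ and omits $E$ in $\mathbb H$, then*
$$S(r,F)\le C\int_1^{12r}\frac{\Phi_E(\log^+T(x,F))}{x^2}\,dx+C, \tag{2}$$
*where $C$ does not depend on $F$ or on $r\ge1$.*

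(b) *Let $\omega:[1,\infty)\to[0,\infty)$ be nondecreasing. There is a nonconstant entire function $F$ that omits $E$ in $\overline{\mathbb H}$ and satisfies*
$$\log M(r,F)\le r^{C_0}e^{\omega(r)}\quad\text{for all large }r, \tag{3}$$
*where $C_0$ is an absolute constant. Moreover, for every $a\notin E$ there is $c>0$ such that*
$$N_{\mathbb H}(r,a,F)\ge c\int_1^{cr}\frac{\Phi_E(\omega(x))}{x^2}\,dx-O(1),\qquad r\to\infty. \tag{4}$$

**Corollary 3.** *Let $\omega\ge0$ be nondecreasing with $\omega(r)/\log r\to\infty$. The following are equivalent.*

1. $\int_1^\infty\Phi_E(\omega(r))\,r^{-2}dr<\infty$.
2. *Every meromorphic $F$ in $\mathbb C$ that omits $E$ in $\mathbb H$ and has $\log^+T(r,F)=O(\omega(r))$ is of bounded type in $\mathbb H$.*
3. *Every entire $F$ that omits $E$ in $\overline{\mathbb H}$ and has $\log M(r,F)\le e^{\omega(r)}$ for large $r$ is of bounded type in $\mathbb H$.*

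For finite $E$ we have $\Phi_E(t)\asymp t$, and Theorem 2(a) recovers Ostrovskii's theorem. If $E$ is a lattice together with $\infty$, then $\Phi_E(t)\asymp\log t$ (Lemma 6), and the exact condition is
$$\int_1^\infty\frac{\log^+\log^+T(r,F)}{r^2}\,dr<\infty.$$

Since $\Phi_E$ is unbounded, an entire function can omit any prescribed closed set of capacity zero in $\overline{\mathbb H}$ while $S(r,F)$ grows as fast as we please. Thus no growth rate of $S(r,F)$ forces a defect relation, or even Picard's theorem, in the half-plane. This is in contrast with the disc.

Our construction is not specific to covering maps.

**Theorem 4.** *Let $g$ be holomorphic in $\mathbb H$, and let $m:\mathbb R\to(0,\infty)$ be continuous. There is a univalent map $\varphi:\mathbb H\to\mathbb H$ with $\varphi(i)=i$, whose image contains $\{x+iy:y\ge m(x)\}$, such that $g\circ\varphi$ extends to an entire function.*

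As in [EKS], [HZ] and [T], our examples are compositions of a covering map with a conformal map. The new point is that we never reflect the function itself. We replace it by a rational approximant, absorb the error into a change of variable, and reflect the change of variable. Each such step halves the size of the singular set. Approximation up to a change of variable appears, in quasiconformal form, in Bishop's work [B]. Here the change of variable is conformal and its domain is exactly a half-plane.

## 2. The covering map and the upper bound

Put $D=\widehat{\mathbb C}\setminus E\subset\mathbb C$. In this section constants may depend on $E$, $g$ and a point $a\in D$. We write $u\preceq v$ if $u\le C(v+1)$, and $u\approx v$ if $u\preceq v$ and $v\preceq u$.

Let $d$ be the hyperbolic distance of curvature $-1$, and put $r_t=\tanh(t/2)$. In $\mathbb D$ and $\mathbb H$ respectively,
$$e^{-d(0,\zeta)}=\frac{1-|\zeta|}{1+|\zeta|},\qquad \cosh d(iR,z)=\frac{|z|^2+R^2}{2R\operatorname{Im}z}. \tag{5}$$
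For a holomorphic map $f$ of $\mathbb D$ or $\mathbb H$ into $D$, define
$$P_f(x,t)=\int_{d(x,y)\le t}e^{-d(x,y)}\,d\mu_f(y),\qquad P(t)=\sup_{f,x}P_f(x,t).$$
By conformal invariance, it suffices to take the supremum over maps of $\mathbb D$, with $x=0$. Also put
$$\Pi_a(t)=\sum_{g(\zeta)=a,\ d(0,\zeta)\le t}e^{-d(0,\zeta)}.$$

**Lemma 5.** *We have $P(t)\le Ct$, $\;P(2t)\preceq P(t)$, and $\Phi_E(t)\approx P(t)\preceq\Pi_a(t)$.*

In particular, $\Phi_E(2t)\preceq\Phi_E(t)$, and $\Phi_E$ is independent of the choice of $g$ up to $\approx$.

*Proof.* By Montel's theorem and Marty's criterion, the spherical derivatives at $0$ of all holomorphic maps $\mathbb D\to D$ are uniformly bounded. By invariance, $\mu_f$ is at most $C$ times hyperbolic area, as in [LV]. A hyperbolic circle of radius $t$ has length $2\pi\sinh t$, so
$$0\le P_f(x,t')-P_f(x,t)\le C(t'-t),\qquad 0\le t\le t'. \tag{6}$$
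This gives $P(t)\le Ct$.

*Doubling.* On the circle of radius $t$ about $x$, choose at most $Ce^t$ points $x_j$ so that every point of the circle is within distance 1 of one of them. If $t\le d(x,y)\le2t$, then $d(x_j,y)\le d(x,y)-t+1$ for some $j$. Hence
$$P_f(x,2t)\le P_f(x,t)+e^{1-t}\sum_jP_f(x_j,t+1).$$
With (6), this gives $P(2t)\preceq P(t)$.

*Comparison with $T$.* We have $\log^+(r_t/|\zeta|)\le4e^{-d(0,\zeta)}$ for $|\zeta|\ge1/2$, and the disc $|\zeta|<1/2$ contributes $O(1)$ to $T(r_t,f)$. For $d(0,\zeta)\le t-1$ we have $\log(r_t/|\zeta|)\ge r_t-|\zeta|\ge ce^{-d(0,\zeta)}$. With (6) this gives, uniformly in $f:\mathbb D\to D$,
$$T(r_t,f)\approx P_f(0,t). \tag{7}$$
In particular, $\Phi_E\preceq P$.

*The covering is extremal up to constants.* Choose a disc $\Delta=B(a,\rho)$ with $\overline\Delta\subset D$ and $g(0)\notin\partial\Delta$. Put $u(w)=\log^+(|w-a|/\rho)$. Let $\mathcal M_f(x,t)$ be the mean of $u\circ f$ over the hyperbolic circle of radius $t$ about $x$. The function $u(w)-\frac12\log(1+|w|^2)$ is bounded. Green's formula therefore gives, uniformly in $f$,
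$$T(r_t,f)=\mathcal M_f(0,t)-u(f(0))+O(1). \tag{8}$$

Let $v$ be the harmonic function in $|\zeta|<r_t$ with boundary values $u\circ f$. The function $v-u\circ f$ is nonnegative, vanishes on the boundary, and is harmonic off $f^{-1}(\partial\Delta)$. If it vanishes identically, then $T(r_t,f)=O(1)$. Otherwise it attains its maximum at an interior point $x$ with $f(x)\in\partial\Delta$, and then
$$\mathcal M_f(0,t)-u(f(0))\le v(x)\le\mathcal M_f(x,2t).$$
The last inequality holds because $u\circ f$ is subharmonic and the hyperbolic disc of radius $2t$ about $x$ contains $\{|\zeta|<r_t\}$.

Choose $y$ in a fixed compact subset of $\mathbb D$ with $g(y)=f(x)$. Lift $f$ as $g\circ\psi$ with $\psi(x)=y$. Littlewood's subordination theorem and (6)–(8) give
$$\mathcal M_f(x,2t)\le\mathcal M_g(y,2t)\preceq P_g(y,2t)\preceq P_g(0,2t+C)\preceq\Phi_E(2t).$$
Hence $P(2t)\preceq P(t)\preceq\Phi_E(2t)$, and so $P\approx\Phi_E$.

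*Counting $a$-points.* By Jensen's formula, $\mathcal M_g(0,t)-u(g(0))$ is the average over $w\in\partial\Delta$ of
$$\sum_{g(\zeta)=w}\log^+(r_t/|\zeta|).$$
These points $\zeta$ stay away from $0$, so the sum is at most $C\Pi_w(t)$. Lifting the radius $[w,a]$ gives a bijection $g^{-1}(w)\to g^{-1}(a)$ that moves points a bounded hyperbolic distance. Thus $\Pi_w(t)\le C\Pi_a(t+C)$. It follows that $P(t)\preceq\Pi_a(t+C)$, and (6) removes the shift. ∎

**Proof of Theorem 2(a).** Let $A_R=\{z\in\mathbb H:R\le|z|\le2R\}$. By (5), $|z|^{-2}\operatorname{Im}z\le5R^{-1}e^{-d(iR,z)}$ on $A_R$. Also $\mu_F(A_R)\le T(6R,F)$. Splitting $A_R$ according to whether $d(iR,z)\le t$, we obtain
$$\int_{A_R}\frac{\operatorname{Im}z}{|z|^2}\,d\mu_F\le\frac5R\Big(P(t)+e^{-t}\,T(6R,F)\Big).$$
Take $t=\log^+T(6R,F)$, apply Lemma 5, and sum over $R=2^j<r$, $j\ge0$. By monotonicity of $T$ and $\Phi_E$, this gives (2). ∎

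The first assertion of the next lemma is classical.

**Lemma 6.** *As $t\to\infty$, we have $\Phi_E(t)\asymp t$ if $E$ is finite, and $\Phi_E(t)\asymp\log t$ if $E$ is a lattice together with $\infty$.*

*Proof.* The Schwarz–Pick lemma, applied to a branch of $g^{-1}$, gives $\operatorname{dist}(g(\zeta),E)\le(1-|\zeta|^2)|g'(\zeta)|$. Since $\log|g'|$ is harmonic,
$$\frac1{2\pi}\int_0^{2\pi}\log\frac1{\operatorname{dist}(g(r_te^{i\vartheta}),E)}\,d\vartheta\ge t-C. \tag{9}$$
For finite $E$, the left side is $\preceq\Phi_E(t)$ by the first main theorem. The upper bound is in Lemma 5.

For a lattice, let $I_p$ be the mean of $|g|^p$ over $|\zeta|=r_t$. Green's formula gives
$$I_p=|g(0)|^p+\frac{p^2}{2\pi}\int\log^+\frac{r_t}{|\zeta|}\,|g|^{p-2}|g'|^2\,dA,\qquad p=2,4.$$
Bloch's theorem gives $(1-|\zeta|^2)|g'|\le C$. Hence $I_2\le Ct$ and $I_4\le Ct^2$ for $t\ge1$.

The Weierstrass function $\wp$ of the lattice has bounded spherical derivative, and $-\log\operatorname{dist}(w,E)\le\log^+|\wp(w)|+C$. So (9) gives $t-C\le T(r_t,\wp\circ g)\le CI_2$. By the Paley–Zygmund inequality, $|g|^2\ge ct$ on a fixed positive proportion of the circle when $t$ is large. Therefore
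$$c\log t-C\le\Phi_E(t)\le\tfrac12\log(1+I_2)\le\tfrac12\log t+C.\qquad∎$$

## 3. One step of the construction

We work in the disc and place the final singularity at $1$. For $x>0$, let
$$U(x)=\{\zeta\in\mathbb C:|\zeta-1|>x\}\cup\{\infty\}.$$
In Sections 3–5, the letters $c$ and $C$ denote absolute constants, and $\delta_0\le2^{-10}$ is a sufficiently small absolute constant. We always assume
$$0<\delta\le\delta_0,\qquad0<\varepsilon\le\delta^5 .$$

Let $f$ be holomorphic in $\mathbb D$. We call a rational function $p$ **admissible** for $(f,\delta,\varepsilon)$ if:

- $p$ has no pole in $\widehat{\mathbb C}$ other than $b=1+\delta/8$;
- $p=f\circ\theta$ in $B(0,1-3\varepsilon)$, where $\theta$ is holomorphic there, $\theta(0)=0$ and $|\theta(\zeta)-\zeta|\le\varepsilon^2$.

We obtain the second condition by dividing the error by $f'^2$, a device familiar from Tougeron's implicit function theorem.

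**Lemma 7.** *Let $f$ be nonconstant, with $|f|\le M$ on $|\zeta|\le1-\varepsilon$. Let $p$ be rational with no pole other than $b$. If $p(0)=f(0)$ and*
$$|p-f|\le\varepsilon^4M^{-1}|f'|^2\quad\text{in }B(0,1-3\varepsilon),$$
*then $p$ is admissible.*

*Proof.* For $|\zeta|<1-3\varepsilon$ and $|s|\le\varepsilon$, write
$$f(\zeta+s)=f(\zeta)+f'(\zeta)s+s^2Q(\zeta,s).$$
Cauchy's estimates give $|f'|\le M/\varepsilon$ and $|Q|\le M/\varepsilon^2$. The function $u=(p-f)/f'^2$ is holomorphic and $|u|\le\varepsilon^4/M$. Consider the equation
$$v+v^2Q(\zeta,f'(\zeta)v)-u(\zeta)=0 .$$
On the circle $|v|=\varepsilon^3/M$, the second and third terms each have modulus at most $\varepsilon|v|$. By Rouché's theorem there is exactly one root $v(\zeta)$ inside the circle. It is simple, so it depends holomorphically on $\zeta$.

Put $\theta(\zeta)=\zeta+f'(\zeta)v(\zeta)$. Then $f\circ\theta=p$ and $|\theta(\zeta)-\zeta|\le\varepsilon^2$. Finally, either $f'(0)=0$ or $u(0)=v(0)=0$. In both cases $\theta(0)=0$. ∎

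The next lemma is the main step. It extends $f\circ\sigma$ across most of $\mathbb T$, while the image of $\sigma$ still contains all points of $\mathbb D$ near $1$.

**Lemma 8.** *Let $p$ be admissible for $(f,\delta,\varepsilon)$. There is a univalent $\sigma:\mathbb D\to\mathbb D$, with $\sigma(0)=0$ and $|\sigma'(0)|\ge e^{-6\varepsilon}$, that has the following properties.*

(i) *The function $f\circ\sigma$ extends holomorphically to $\mathbb D\cup U(\delta/4+\delta^2)$. For $\delta/4\le x\le1/2$,*
$$\sup_{U(x+\delta^2)}|f\circ\sigma|\le\sup_{U(x)}|p|.$$

(ii) *For the same $x$, $\ \sigma(\mathbb D\cap U(x+\delta^2))\subset B(0,1-3\varepsilon)\cap U(x)$.*

(iii) *The image of $\sigma$ contains*
$$W=\{|\zeta|\le1-\sqrt\varepsilon\}\cup\big(\mathbb D\cap B(1,\delta/128)\big).$$
*For $\zeta\in W$, the inverse $s=\sigma^{-1}$ satisfies*
$$|s(\zeta)-\zeta|\le\delta|\zeta-1|,\qquad1-|s(\zeta)|\ge(1-\delta)(1-|\zeta|).$$

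*Proof. Step 1: the domain.* Put $\rho=1-4\varepsilon$ and $\tau(\zeta)=\theta(\rho\zeta)$. Then $|\tau(\zeta)-\rho\zeta|\le\varepsilon^2$ for $|\zeta|\le1+\varepsilon$. Hence, on $\overline{\mathbb D}$,
$$|\tau(\zeta)/\zeta-\rho|\le\varepsilon^2,\qquad|\tau'(\zeta)-\rho|\le\varepsilon. \tag{10}$$
Both $\tau'$ and $\zeta\tau'/\tau$ have positive real part. So $\tau$ is injective on $\overline{\mathbb D}$, and $\tau(\mathbb D)$ is starlike about $0$. Also
$$B(0,1-5\varepsilon)\subset\tau(\mathbb D)\subset B(0,1-3\varepsilon).$$
Define
$$V=\tau(\mathbb D)\cup\{0<|\zeta|<1:|\arg\zeta|<\delta/16\}.$$
This is a starlike domain. Let $s:V\to\mathbb D$ be a Riemann map with $s(0)=0$, and put $\sigma=s^{-1}$.

*Step 2: estimates for $s$.* Write $s(\zeta)=\zeta e^{\ell(\zeta)}$ and $u=\operatorname{Re}\ell$. At each $\xi\in\partial V$, the function $u$ has the limit $\log(1/|\xi|)$. So $0\le u\le6\varepsilon$ in $V$, and in particular $|\sigma'(0)|\ge e^{-6\varepsilon}$.

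The domain $V$ contains $\mathbb D\cap B(1,\delta/32)$, and $u$ vanishes on $\mathbb T\cap B(1,\delta/32)$. By reflection, $\ell$ extends to $V'=V\cup B(1,\delta/32)$, with $|u|\le6\varepsilon$ there. We rotate $s$ so that $\ell(1)=0$.

Every point of
$$W'=\{|\zeta|\le1-\sqrt\varepsilon\}\cup B(1,\delta/64)$$
is at distance at least $\sqrt\varepsilon/2$ from $\partial V'$. The gradient estimate for harmonic functions gives $|\ell'|\le C\sqrt\varepsilon$ on $W'$. Each $\zeta\in W'$ can be joined to $1$ in $W'$ by a path of length at most $3|\zeta-1|$, either directly or through the point $1-\sqrt\varepsilon$. Thus
$$|\ell(\zeta)|\le C\sqrt\varepsilon\,|\zeta-1|,\qquad\zeta\in W'. \tag{11}$$

We also have $u(\zeta)\le C\sqrt\varepsilon\,(1-|\zeta|)$ on $W$. On the first part of $W$ this follows from $u\le6\varepsilon$. On the second part, integrate $\ell'$ along the radius from $\zeta$ to $\mathbb T$. Since $|s(\zeta)|\le|\zeta|+2u(\zeta)$ and $\sqrt\varepsilon\le\delta^{5/2}$, this bound and (11) prove (iii).

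*Step 3: reflection.* The map $k=s\circ\tau:\mathbb D\to\mathbb D$ is univalent and fixes $0$. Let $I=\{e^{i\vartheta}:|\vartheta|\le\delta/8\}$. If $\xi\in\mathbb T\setminus I$, then $\tau(\xi)\notin\tau(\mathbb D)$, and by (10) $\tau(\xi)$ is not in the added sector. So $\tau(\xi)\in\partial V$.

It follows that the nonnegative harmonic function $-\log|k(\zeta)/\zeta|$ vanishes on $\mathbb T\setminus I$. By the Herglotz formula,
$$k(\zeta)=\zeta\exp\Big(i\alpha-\int_I\frac{\xi+\zeta}{\xi-\zeta}\,d\nu(\xi)\Big), \tag{12}$$
where $\nu\ge0$ and $i\alpha-\nu(I)=\ell(0)+\log\tau'(0)$. By (10) and Step 2, $\nu(I)\le C\varepsilon$ and $|\alpha|\le C\sqrt\varepsilon$.

Formula (12) extends $k$ to $\widehat{\mathbb C}\setminus I$, with $k(1/\bar\zeta)=1/\overline{k(\zeta)}$ and $k(\infty)=\infty$. The extension maps $\mathbb T\setminus I$ into $\mathbb T$, and maps each side of $\mathbb T$ injectively into itself. Being an open map, it is injective.

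For $\delta/4\le|\zeta-1|\le1$, formula (12) gives
$$|k(\zeta)-\zeta|\le C(\sqrt\varepsilon+\varepsilon/\delta)\le\delta^2/2 .$$
Let $\delta/4\le x\le1/2$. The connected set $U(x+\delta^2)$ contains $\infty$ and misses the boundary of $k(U(x+\delta^2/2))$. Hence $k^{-1}$ is defined on $U(x+\delta^2)$ and maps it into $U(x+\delta^2/2)$. Consequently $\rho k^{-1}$ maps $U(x+\delta^2)$ into $U(x)$, where $p$ is holomorphic.

On $\mathbb D\cap U(x+\delta^2)$, the map $k^{-1}$ takes values in $\mathbb D$. On this set, therefore,
$$\sigma=\tau\circ k^{-1},\qquad f\circ\sigma=p(\rho k^{-1}).$$
The second identity gives the extension and the bound in (i). The first gives (ii), because $|\tau(\zeta)-\zeta|\le5\varepsilon$ in $\mathbb D$. ∎

## 4. Iteration

Let $g$ be any nonconstant holomorphic function in $\mathbb D$. Put $\delta_n=2^{-n}\delta_0$, and fix numbers $0<\varepsilon_n\le\delta_n^5$ for $n\ge0$.

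Start with $f_0=g$. Given $f_n$, choose $p_n$ admissible for $(f_n,\delta_n,\varepsilon_n)$. If $n\ge1$, require also that
$$|p_n-f_n|\le\delta_n\quad\text{on }U(500\delta_n). \tag{13}$$
Let $\sigma_n$ be given by Lemma 8, and put $f_{n+1}=f_n\circ\sigma_n$. This function is holomorphic in $\mathbb D\cup U(\delta_{n+1})$, and
$$L_{n+1}:=\log^+\sup_{U(\delta_{n+1})}|f_{n+1}|\le\log^+\sup_{U(\delta_n/4)}|p_n|<\infty. \tag{14}$$

We check that such a $p_n$ always exists. Write $\delta=\delta_n$ and $\varepsilon=\varepsilon_n$, and let
$$Z=\{|\zeta|\le1-2\varepsilon\}\cup\overline{U(500\delta)},$$
omitting the second set when $n=0$. In the variable $w=1/(\zeta-b)$, this is a compact plane set with connected complement.

Let $Q$ be a polynomial in $w$ whose zeros, with multiplicity, are those of $\zeta f_n'(\zeta)^2$ in $|\zeta|\le1-2\varepsilon$. By Hermite interpolation there is a polynomial $R$ in $w$ such that $(f_n-R)/Q$ is holomorphic near $Z$. By Runge's theorem we can approximate this function on $Z$ by a polynomial $R_1$ in $w$. If the approximation is close enough, then $p_n=R+QR_1$ satisfies the hypotheses of Lemma 7, and also (13) when $n\ge1$.

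Put $\phi_0=\mathrm{id}$ and $\phi_n=\sigma_0\circ\dots\circ\sigma_{n-1}$. These maps are univalent, and
$$f_n=g\circ\phi_n\text{ in }\mathbb D,\qquad\phi_n(0)=0,\qquad|\phi_n'(0)|\ge\tfrac12. \tag{15}$$
Define
$$G=\big\{\zeta\in\mathbb D:\text{ for every }n\ge0,\ \ |\zeta-1|<\delta_n/256\ \text{ or }\ 1-|\zeta|\ge2\sqrt{\varepsilon_n}\big\}.$$

**Proposition 9.** *For any choice of the $p_n$ as above, there is a univalent $\phi:\mathbb D\to\mathbb D$ with $\phi(0)=0$ such that $f=g\circ\phi$ extends holomorphically to $\widehat{\mathbb C}\setminus\{1\}$. Moreover:*

(i) *$|f|\le e^{L_n}+1$ on $U(512\delta_n)$ for each $n\ge1$.*

(ii) *$f(\overline{\mathbb D}\setminus\{1\})\subset g(\mathbb D)$.*

(iii) *Every $\zeta\in G$ equals $\phi(\zeta^*)$ for a point $\zeta^*\in\mathbb D$ with*
$$|\zeta^*-1|\ge\tfrac12|\zeta-1|,\qquad1-|\zeta^*|\ge\tfrac12(1-|\zeta|).$$

*Proof.* Fix $n\ge1$. For $j\ge n$, put $x_j=500\delta_n+\sum_{i=n}^{j-1}\delta_i^2\le512\delta_n$. By Lemma 8(i) and (13),
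$$\sup_{U(x_{j+1})}|f_{j+1}|\le\sup_{U(x_j)}|p_j|\le\sup_{U(x_j)}|f_j|+\delta_j .$$
So $|f_j|\le e^{L_n}+1$ on $U(512\delta_n)$ for all $j\ge n$.

By Montel's theorem there is a subsequence along which $f_j\to f$ locally uniformly in $\widehat{\mathbb C}\setminus\{1\}$ and $\phi_j\to\phi$ locally uniformly in $\mathbb D$. By (15), $\phi$ is a univalent self-map of $\mathbb D$ and $f=g\circ\phi$. This proves the first assertion and (i).

For $j>n$, apply Lemma 8(ii) successively to $\sigma_{j-1},\dots,\sigma_n$, starting from $\mathbb D\cap U(\delta_n)$. This is allowed because $\sum_{i\ge n}\delta_i^2\le\delta_n/2$. We find that $\sigma_n\circ\dots\circ\sigma_{j-1}$ maps this set into $B(0,1-3\varepsilon_n)$. By the Schwarz lemma for $\phi_n$, it follows that $|\phi|\le1-3\varepsilon_n$ on $\mathbb D\cap U(\delta_n)$. This gives (ii).

Let $\zeta\in G$. Put $\zeta_0=\zeta$ and $\zeta_{n+1}=\sigma_n^{-1}(\zeta_n)$. We claim that these points are defined and satisfy
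$$\prod_{j<n}(1-\delta_j)\le\frac{|\zeta_n-1|}{|\zeta-1|}\le\prod_{j<n}(1+\delta_j),\qquad\frac{1-|\zeta_n|}{1-|\zeta|}\ge\prod_{j<n}(1-\delta_j).$$
All these products lie in $[1/2,2]$. So if the claim holds for $n$, the definition of $G$ puts $\zeta_n$ in the set $W$ for the parameters $(\delta_n,\varepsilon_n)$. Lemma 8(iii) then gives the claim for $n+1$.

The points $\zeta_n$ stay in a compact subset of $\mathbb D$, and $\phi_n(\zeta_n)=\zeta$. Any limit point $\zeta^*$ along our subsequence satisfies (iii). ∎

We return to the half-plane by the map $\kappa(z)=(z-i)/(z+i)$. It sends $\mathbb C$ onto $\widehat{\mathbb C}\setminus\{1\}$, so $f\circ\kappa$ is entire. For $\zeta=\kappa(z)$,
$$|\zeta-1|=\frac2{|z+i|},\qquad1-|\zeta|^2=\frac{4\operatorname{Im}z}{|z+i|^2}. \tag{16}$$

**Proof of Theorem 4.** We may assume that $g$ is nonconstant. Let $Y=\kappa(\{x+iy:y\ge m(x)\})$. For every $n$, the set $Y\setminus B(1,\delta_n/256)$ is a compact subset of $\mathbb D$. We can therefore choose the $\varepsilon_n$ so small that $Y\subset G$. Apply Proposition 9 to $g\circ\kappa^{-1}$, and take $\varphi=\kappa^{-1}\circ\phi\circ\kappa$. ∎

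## 5. Control of the growth

We now replace Runge's theorem by an explicit approximation of the Cauchy kernel, in the manner of the Bernstein–Walsh theorem.

Let $\Gamma$ be the positively oriented boundary of $\{\xi:|\xi-1|\le2\delta,\ |\xi|\ge1-\varepsilon\}$. Put
$$h(\xi)=\frac{|\xi|-1+2\varepsilon}{\delta},$$
so that $\varepsilon\le h\le3$ on $\Gamma$. As before, $b=1+\delta/8$ and $Z=\{|\zeta|\le1-2\varepsilon\}\cup\overline{U(500\delta)}$.

**Lemma 10.** *Let $f$ be holomorphic in $\mathbb D\cup U(\delta)$. Suppose that $\log|f|\le Ah$ on $\Gamma$, where $A\ge1$. There is a rational function $p$, with no pole other than $b$, such that $p(0)=f(0)$ and*
$$|p-f|\le\varepsilon^{-1}e^{-A\varepsilon}\ \text{ on }Z,\qquad\log|p|\le CA\ \text{ on }U(\delta/4).$$

*Proof.* For $\xi\in\Gamma$, put $R=200\delta$ and $c_\xi=(1-2\varepsilon+R)\,\xi/|\xi|$. Since $\big|\xi/|\xi|-1\big|\le4\delta$, the disc $B(c_\xi,R)$ is disjoint from $Z$. It contains $\xi$, because $|\xi-c_\xi|=R-\delta h(\xi)$. It also contains $b$, because
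$$|b-c_\xi|^2=(|c_\xi|-b)^2+b\,|c_\xi|\,\Big|\frac\xi{|\xi|}-1\Big|^2\le(R-\delta/8)^2+32\delta^2\le R^2-17\delta^2.$$

Define the Möbius map
$$q_\xi(\zeta)=\frac{1-\bar\beta w}{w-\beta},\qquad w=\frac{\zeta-c_\xi}R,\quad\beta=\frac{b-c_\xi}R .$$
Its pole is $b$. We have $|q_\xi|\le1$ on $Z$, and $|q_\xi|\le C$ on the circle $|\zeta-b|=\delta/16$. The identity
$$1-|q_\xi|^{-2}=\frac{(1-|\beta|^2)(1-|w|^2)}{|1-\bar\beta w|^2}$$
gives $|q_\xi(\xi)|\ge e^{c_1h(\xi)}$, with an absolute constant $c_1>0$.

Let $N=\lceil2A/c_1\rceil$, and set
$$p_*(\zeta)=f(\infty)+\frac1{2\pi i}\int_\Gamma\frac{f(\xi)}{\zeta-\xi}\Big(1-\frac{q_\xi(\zeta)^N}{q_\xi(\xi)^N}\Big)\,d\xi .$$
The singularity of the integrand at $\zeta=\xi$ is removable. So $p_*$ is rational, with no pole other than $b$.

Without the factor in parentheses, the right side is Cauchy's formula for $f(\zeta)$ outside $\Gamma$. The curve $\Gamma$ has length at most $C\delta$, and its distance from $Z$ is at least $\varepsilon$. Hence, on $Z$,
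$$|p_*-f|\le\frac{C\delta}\varepsilon\max_\Gamma e^{(A-c_1N)h}\le\frac1{2\varepsilon}e^{-A\varepsilon}.$$

We have $|f|\le e^{3A}$ on and outside $\Gamma$. The circle $|\zeta-b|=\delta/16$ is at distance at least $\delta/16$ from $\Gamma$. On this circle, therefore, $|p_*|\le e^{3A}C^{N+1}\le e^{CA}$. By the maximum principle the same bound holds outside the circle, and so on $U(\delta/4)$. Take $p=p_*-p_*(0)+f(0)$. ∎

**Proposition 11.** *Suppose that $g'\ne0$ in $\mathbb D$, that $\log^+|g(\zeta)|=O(1/(1-|\zeta|))$, and that $(\varepsilon_n)$ is decreasing. Then the $p_n$ in Section 4 can be chosen so that*
$$L_{n+1}=O(C_1^{\,n}\varepsilon_n^{-3}),$$
*where $C_1$ is an absolute constant.*

*Proof.* Cauchy's estimate gives $\log^+|g'(\zeta)|=O(1/(1-|\zeta|))$. The function $\log|g'|$ is harmonic. Harnack's inequality in the disc of radius $(1+|\zeta|)/2$ then gives $\log^+(1/|g'(\zeta)|)=O((1-|\zeta|)^{-2})$.

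By (15), the Schwarz lemma and Koebe's distortion theorem, $|\phi_n(\zeta)|\le|\zeta|$ and $|\phi_n'(\zeta)|\ge(1-|\zeta|)/16$. So there is $K\ge1$, depending only on $g$, such that for all $n$ and all $0<\eta<1$,
$$|f_n|\le e^{K/\eta},\qquad|f_n'|\ge e^{-K/\eta^2}\qquad\text{on }|\zeta|\le1-\eta. \tag{17}$$

Choose any admissible $p_0$. Let $n\ge1$, and write $\delta=\delta_n$ and $\varepsilon=\varepsilon_n$. We claim that
$$\log|f_n(\xi)|\le\frac K\varepsilon+CL_n\frac{(|\xi|-1)^+}\delta,\qquad\xi\in\Gamma. \tag{18}$$
By Lemma 8(ii), $\sigma_{n-1}$ maps $\mathbb D\cap U(\delta)$ into $B(0,1-\varepsilon)$. So (17) gives $\log|f_n|\le K/\varepsilon$ both on $\overline{\mathbb D}\cap U(\delta)$ and on $|\zeta|=1-\varepsilon$. This proves (18) for $|\xi|\le1$.

For the other points of $\Gamma$, use the harmonic measure
$$v(\zeta)=\frac1{2\pi}\int_{\mathbb T\cap B(1,3\delta/2)}\frac{|\zeta|^2-1}{|\zeta-w|^2}\,|dw|,\qquad|\zeta|>1.$$
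If $|\zeta-1|=\delta$, the arc of integration contains all points of $\mathbb T$ within $(|\zeta|-1)/2$ of $\zeta/|\zeta|$, so $v(\zeta)\ge c$. The maximum principle in $U(\delta)\setminus\overline{\mathbb D}$ then gives $\log|f_n|\le K/\varepsilon+L_nv/c$. If $|\zeta-1|=2\delta$, then $v(\zeta)\le C(|\zeta|-1)/\delta$. This proves (18).

By (18), Lemma 10 applies with $A=CL_n+(3K+5)\varepsilon^{-3}$. It gives $p_n$ with $p_n(0)=f_n(0)$ and
$$|p_n-f_n|\le\varepsilon^{-1}e^{-(3K+5)/\varepsilon^2}\le\varepsilon^4e^{-3K/\varepsilon^2}\quad\text{on }Z.$$
So (13) holds, and $p_n$ is admissible by (17) and Lemma 7. By (14) and Lemma 10,
$$L_{n+1}\le C_1L_n+C(3K+5)\varepsilon_n^{-3},$$
where we may take $C_1\ge2$. Since $(\varepsilon_n)$ is decreasing, iterating this inequality proves the proposition. ∎

## 6. Proofs of the main results

**Proof of Theorem 2(b).** Constants other than $C_0$ and $C_1$ may now depend on $E$, $g$, $\omega$ and $a$.

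*Choice of the covering.* The set $E$ is totally disconnected and has at least three points. So the deck group of the universal covering of $D$ is nonelementary, and it contains a hyperbolic element. By Lemma 5 we are free to change the covering. We choose $g$ so that $\tilde g=g\circ\kappa$ satisfies
$$\tilde g(\lambda z)=\tilde g(z),\qquad z\in\mathbb H,$$
for some $\lambda>1$.

*The function.* The map $g$ is locally univalent, and Schottky's theorem gives $\log^+|g(\zeta)|=O(1/(1-|\zeta|))$. Apply Propositions 11 and 9 with
$$\varepsilon_n=\delta_n^5\,e^{-\omega(2^n)/3},$$
and put $F=f\circ\kappa$. This is a nonconstant entire function. By Proposition 9(ii), it omits $E$ in $\overline{\mathbb H}$.

*Growth.* Let $2^n\le r<2^{n+1}$. By (16), $\kappa$ maps $\{|z|\le r\}$ into $U(512\delta_{n+1})$. Hence
$$\log M(r,F)\le L_{n+1}+1=O\big(C_1^{\,n}\,2^{15n}e^{\omega(r)}\big).$$
This gives (3).

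*The $a$-points of $\tilde g$.* Fix $a\notin E$, and put
$$\Sigma(t)=\sum\big\{\sin\arg z:\ \tilde g(z)=a,\ \ 1\le|z|<\lambda,\ \ \sin\arg z\ge e^{-t}\big\}.$$
By invariance, the corresponding sum over any annulus $\lambda^j\le|z|<\lambda^{j+1}$ has the same value. By (5), $d(i,z)\le t$ implies $\sin\arg z\ge e^{-t}$. Also
$$e^{-d(i,z)}\le2\min(|z|,|z|^{-1})\sin\arg z .$$
Summing over the annuli gives $\Pi_a(t)\le C\Sigma(t)$. By Lemma 5,
$$\Sigma(t/6)\ge c\,\Phi_E(t)-C. \tag{19}$$

*The points retained by the construction.* Put $c_0=\delta_0/512$. We claim that, for $z\in\mathbb H$ with $|z|$ large,
$$\sin\arg z\ge e^{-\omega(c_0|z|)/6}\quad\Longrightarrow\quad\zeta=\kappa(z)\in G. \tag{20}$$
By (16), $|\zeta-1|\le2/|z|$ and $1-|\zeta|\ge(\sin\arg z)/(2|z|)$. If $2^n<c_0|z|$, then $|\zeta-1|<\delta_n/256$. If $2^n\ge c_0|z|$, then
$$2\sqrt{\varepsilon_n}\le C|z|^{-5/2}e^{-\omega(c_0|z|)/6}\le1-|\zeta| .$$
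This proves (20).

*The $a$-points of $F$.* Let $z$ be an $a$-point of $\tilde g$ to which (20) applies. By Proposition 9(iii) and (16), $z^*=\kappa^{-1}(\zeta^*)$ is an $a$-point of $F$ in $\mathbb H$, and
$$|z^*|\le4|z|,\qquad\frac{\operatorname{Im}z^*}{|z^*|^2}\ge\frac{1-|\zeta^*|}4\ge\frac{\sin\arg z}{16|z|}.$$
Distinct points $z$ give distinct points $z^*$. Only finitely many of the $z^*$ lie in $|z^*|\le1$, because $F$ is entire and nonconstant. For $1<|z^*|\le r/2$ we have $w_r(z^*)\ge|z^*|^{-2}\operatorname{Im}z^*$.

Fix a large $j_0$, and sum over the annuli with $j\ge j_0$ and $8\lambda^{j+1}\le r$. Using (19), we obtain
$$N_{\mathbb H}(r,a,F)\ge c\sum_j\lambda^{-j}\,\Sigma\big(\omega(c_0\lambda^j)/6\big)-O(1)\ge c'\sum_j\lambda^{-j}\,\Phi_E\big(\omega(c_0\lambda^j)\big)-O(1).$$
Since $\Phi_E\circ\omega$ is nondecreasing, this gives (4). ∎

**Proof of Corollary 3 and Theorem 1.** Statement 1 implies statement 2 by (2) and the doubling property of $\Phi_E$. Statement 2 implies statement 3 because $T(r,F)\le\log^+M(r,F)+O(1)$.

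Suppose that statement 1 fails. By doubling, the integral also diverges with $\omega/2$ in place of $\omega$. Apply Theorem 2(b) to $\omega/2$. We obtain an entire $F$ that omits $E$ in $\overline{\mathbb H}$ and satisfies, for large $r$,
$$\log\log M(r,F)\le\omega(r)/2+C_0\log r\le\omega(r).$$
For every $a\notin E$ we have $N_{\mathbb H}(r,a,F)\to\infty$. So the $a$-points of $F$ in $\mathbb H$ violate the Blaschke condition, and $F$ is not of bounded type in $\mathbb H$. Thus statement 3 fails.

Theorem 1 is the case $E=\{0,1,\infty\}$, for which $\Phi_E(t)\asymp t$ by Lemma 6. ∎

## References

[B] C. J. Bishop, *Models for the Eremenko–Lyubich class*, J. London Math. Soc. 92 (2015), 202–221.

[Ed] A. Edrei, *Meromorphic functions with three radially distributed values*, Trans. Amer. Math. Soc. 78 (1955), 276–293.

[Er] A. Eremenko, *On a class of meromorphic functions with three singular values*, arXiv:2610.40202.

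[EKS] A. Eremenko, A. Kulikov, M. Sodin, *When a meromorphic function that omits three values is of bounded type*, arXiv:2604.06136.

[G] A. A. Gol'dberg, *Nevanlinna's lemma on the logarithmic derivative of a meromorphic function*, Math. Notes 17 (1975), 310–312.

[GO] A. A. Goldberg, I. V. Ostrovskii, *Value Distribution of Meromorphic Functions*, Transl. Math. Monogr. 236, Amer. Math. Soc., 2008.

[HZ] Y. He, T. Zhang, *A counterexample to Nevanlinna's century-old half-plane problem*, arXiv:2608.24829.

[LV] O. Lehto, K. I. Virtanen, *Boundary behaviour and normal meromorphic functions*, Acta Math. 97 (1957), 47–65.

[N1] R. Nevanlinna, *Über die Eigenschaften meromorpher Funktionen in einem Winkelraum*, Acta Soc. Sci. Fenn. 50 (1925), no. 12, 1–45.

[N2] R. Nevanlinna, *Analytic Functions*, Springer, 1970.

[O] I. V. Ostrovskii, *The connection between the growth of a meromorphic function and the distribution of the arguments of its values*, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 277–328.

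[T] Q. Tang, B. Cui, W. He, T. Hu, Y. Li, K. Wang, Z. Yu, *Three omitted values and non-Blaschke point divisors in half-planes*, arXiv:2608.26062.
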